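\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wt}{\mathbin{\overline{\otimes}}}
\newcommand{\ep}{\varepsilon}

\title[Gleason's theorem for symmetric spaces]{Gleason's theorem for symmetric spaces and the Mackey--Gleason problem for JBW$^*$-triples}
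\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg=\fk\oplus\fp$ be a real semisimple Lie algebra. We show that every function on $\fp$ which is bounded near the origin and linear on each abelian subspace is linear, if and only if $\fg$ has no simple ideal of real rank one. No continuity or measurability is assumed. This extends Gleason's theorem to all symmetric spaces of higher rank, and in particular to all compact simple Lie algebras other than $\mathfrak{su}(2)$. We then solve the Mackey--Gleason problem for odd measures on the tripotents of an arbitrary JBW$^*$-triple. As an application, we remove the continuity hypothesis from Moln\'ar's Wigner-type theorem for partial isometries, and extend it to every von Neumann algebra without abelian summand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasi-linear functions}
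Let $\fg=\fk\oplus\fp$ be a Cartan decomposition of a real semisimple Lie algebra. We call a function $\zeta\colon\fp\to\RR$ \emph{quasi-linear} if
\[
\zeta(sx+ty)=s\zeta(x)+t\zeta(y)\qquad\text{whenever $s,t\in\RR$ and $[x,y]=0$,}
\]
and \emph{bounded} if it is bounded on the unit ball. Thus $\zeta$ is a function on a tangent space of the associated symmetric space which is linear along each flat.

For $\fg=\mathfrak{sl}_n(\RR)$ and $\mathfrak{sl}_n(\CC)$ with $n\geq3$, Gleason's theorem \cite{Gl} says that bounded quasi-linear functions are linear. Its main difficulty is that no regularity is given in advance. The theorem was later extended to Jordan algebras (see \cite{BW85} and \cite{Ham}), which in finite dimension correspond to restricted root systems of type $A$. Entov and Polterovich \cite{EP} read it as a statement on the Lie algebra $\mathfrak{u}(n)$. They called a function on a Lie algebra a \emph{Lie quasi-state} if it is linear on abelian subalgebras, began the study of such functions on other Lie algebras, and classified the continuous ones on $\mathfrak{sp}(2n,\RR)$ for $n\geq3$. Bj\"orklund and Hartnick \cite{BH} treated those which are continuous and $\Ad$-invariant.

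Our first result determines the symmetric spaces for which Gleason's theorem holds.

\begin{theorem}[Gleason's theorem for symmetric spaces]\label{thm:sym}
Every bounded quasi-linear function on $\fp$ is linear if and only if no simple ideal of $\fg$ has real rank one.
\end{theorem}

For a compact semisimple Lie algebra $\mathfrak{u}$, we may take $\fg=\mathfrak{u}\otimes\CC$ and $\fp=i\mathfrak{u}$.

\begin{corollary}[compact Lie algebras]
Every bounded Lie quasi-state on a compact semisimple Lie algebra $\mathfrak{u}$ is linear if and only if no ideal of $\mathfrak{u}$ is isomorphic to $\mathfrak{su}(2)$.
\end{corollary}

\subsection{Application to the Mackey--Gleason problem}
The Mackey--Gleason problem asks whether a bounded finitely additive measure on the projections of a von Neumann algebra extends to a linear functional. After the work of Christensen \cite{Ch} and Yeadon \cite{Ye} on positive measures, Bunce and Wright \cite{BW} proved that it does when there is no summand of type $\mathrm{I}_2$.

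We consider this problem for JBW$^*$-triples, that is, for dual Banach spaces whose open unit ball is a symmetric domain. They include von Neumann algebras, JBW$^*$-algebras, and spaces of rectangular operators. A triple has no distinguished unit, and the role of projections is played by the set $\U(M)$ of \emph{tripotents}. For operators, tripotents are partial isometries.

\begin{definition}[measures on tripotents]
A \emph{measure} on a JBW$^*$-triple $M$ is a bounded function $\mu\colon\U(M)\to\RR$ such that $\mu(-e)=-\mu(e)$ for all $e$, and $\mu(e+f)=\mu(e)+\mu(f)$ for all orthogonal $e$ and $f$.
\end{definition}

A \emph{rank one summand} of $M$ is a non-zero direct summand of the form $A\wt H$, where $A$ is an abelian von Neumann algebra and $H$ is a Hilbert space.

\begin{theorem}[the Mackey--Gleason theorem for triples]\label{thm:triple}
Every measure on a JBW$^*$-triple $M$ extends to a bounded real-linear functional if and only if $M$ has no rank one summand.
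\end{theorem}

In particular, $M_2(\CC)$ and the spin factors, which are the exceptions for projections, are not exceptions for tripotents. The Gleason theorem of Edwards and R\"uttimann \cite{ER} for rectangular triples concerns a different object, the lattice of inner ideals.

Moln\'ar \cite{Mo} described the bijections of the set of partial isometries on a Hilbert space of dimension at least three which preserve order and orthogonality in both directions, assuming continuity at one non-zero point. Friedman and Peralta \cite{FP} extended this to atomic JBW$^*$-triples, again under a continuity hypothesis, and Hamhalter \cite{Ha21} studied odd maps between general triples. Theorem~\ref{thm:triple} gives linearity with neither continuity nor atomicity.

\begin{theorem}[Wigner's theorem for tripotents]\label{thm:wigner}
Let $M$ and $M'$ be JBW$^*$-triples, where $M$ has no rank one summand. Let $\Phi\colon\U(M)\to\U(M')$ be a bijection preserving order and orthogonality in both directions. Assume one of the following:
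\begin{enumerate}[\rm(a)]
\item $\Phi(-e)=-\Phi(e)$ for all $e$;
\item $M$ is a von Neumann algebra.
\end{enumerate}
Then $\Phi$ extends to a real-linear isometry of $M$ onto $M'$.
\end{theorem}

\subsection{Outlined proofs of Theorems~\ref{thm:sym} and~\ref{thm:triple}}
Section~\ref{sec:prelim} collects the results that we quote. Gleason's theorem covers the split Lie algebra of type $A_2$. In Section~\ref{sec:aux}, we prove its counterpart for type $B_2$ by solving a functional equation of d'Alembert type with operator coefficients.

In Section~\ref{sec:sym}, we use subalgebras of these two types to show that a bounded quasi-linear function is continuous along the orbits of the isotropy group. After smoothing, its first derivatives define a linear functional at each flat. The commutation relations of root vectors then show that this functional does not depend on the flat.

Section~\ref{sec:finite} extends the finite-dimensional result to triples of functions with values in a finite-dimensional factor. In Section~\ref{sec:triple}, we combine this with the Bunce--Wright theorem to get linearity on small corners of a triple of operators, and we glue the corners together. Theorem~\ref{thm:wigner} is proved in Section~\ref{sec:wigner}. Section~\ref{sec:remarks} shows that the hypotheses are needed.

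\section{Preliminaries}\label{sec:prelim}

\subsection{The theorems of Gleason and Bunce--Wright}

\begin{theorem}[\cite{Gl}]\label{thm:gleason}
Let $f\colon S^2\to\RR$ be a bounded function whose sum over an orthonormal basis of $\RR^3$ does not depend on the basis. Then $f$ is the restriction of a quadratic form.
\end{theorem}

Gleason assumes $f\geq0$, which is arranged by adding a constant.

\begin{theorem}[\cite{BW}]\label{thm:bw}
Let $B$ be a von Neumann algebra with no summand of type $\mathrm{I}_2$. A bounded real function on the projections of $B$ which is additive on orthogonal pairs extends to a bounded linear functional on the self-adjoint part $B_{\mathrm{sa}}$.
\end{theorem}

\subsection{Restricted roots}
We refer to \cite{Kn}. Let $\theta$ be the Cartan involution, $K$ the connected group of automorphisms of $\fg$ with Lie algebra $\fk$, and $\fa\subset\fp$ a maximal abelian subspace. Then $\fp=K\fa$. Let $\fm$ be the centralizer of $\fa$ in $\fk$. For a restricted root $\alpha$, let $\fg_\alpha$ be its root space and $h_\alpha\in\fa$ its coroot. Every non-zero $X\in\fg_\alpha$ can be rescaled so that $(h_\alpha,X,-\theta X)$ is an $\mathfrak{sl}_2$-triple. By the representation theory of $\mathfrak{sl}_2$,
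\begin{equation}\label{eq:onto}
[X,\fg_{\gamma-\alpha}]=\fg_\gamma\qquad\text{if }\gamma(h_\alpha)>0.
\end{equation}
We write $X^\pm=X\pm\theta X$. Then $\fk=\fm\oplus\bigoplus_{\alpha>0}\fg_\alpha^+$ and $\fp=\fa\oplus\bigoplus_{\alpha>0}\fg_\alpha^-$, and
\begin{equation}\label{eq:bracket}
[X^+,x]=-\alpha(x)X^-\qquad(X\in\fg_\alpha,\ x\in\fa).
\end{equation}

\subsection{JBW\texorpdfstring{$^*$}{*}-triples}\label{subsec:triples}
We refer to \cite{Lo} and \cite{HKP}. A JBW$^*$-triple carries a continuous product $\{x,y,z\}$, which for operators is $\frac12(xy^*z+zy^*x)$. A tripotent is an element with $\{e,e,e\}=e$. Elements $x,y$ are orthogonal, written $x\perp y$, if $\{x,y,\cdot\}=0$. For tripotents, $e\leq f$ means that $f-e$ is a tripotent orthogonal to $e$. The sum of two orthogonal tripotents is their least upper bound.

An element $\sum t_ie_i$, with finitely many non-zero orthogonal tripotents $e_i$ and real $t_i$, is called \emph{algebraic}. Its norm is $\max|t_i|$, and algebraic elements are norm dense. Hence the closed unit ball is the closed convex hull of $\U(M)$.

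The \emph{Cartan factors} are the spaces $B(H,H')$, the spaces of symmetric and of antisymmetric matrices in $B(H)$, the spin factors, and two exceptional factors of finite dimension. A spin factor is the complexification of a real Hilbert space of dimension at least three, with a product defined in terms of the inner product. The \emph{rank} is the largest size of an orthogonal family of non-zero tripotents. The factors of rank one are the Hilbert spaces.

\begin{theorem}[\cite{Ho}, \cite{HN}]\label{thm:structure}
Every JBW$^*$-triple is isomorphic to an $\ell^\infty$-sum
\[
\Bigl(\bigoplus_jA_j\wt C_j\Bigr)\oplus pV\oplus\{x\in W:\alpha(x)=x\}.
\]
Here the $A_j$ are abelian von Neumann algebras, the $C_j$ are Cartan factors, $V$ and $W$ are von Neumann algebras without type $\mathrm{I}$ summand, $p\in V$ is a projection, and $\alpha$ is a complex-linear involutive $*$-antiautomorphism of $W$.
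\end{theorem}

We may take $A_j=L^\infty(\Omega_j)$ for finite measure spaces $\Omega_j$. For a spin factor $C_j$, the triple $A_j\wt C_j$ is then the Bochner space $L^\infty(\Omega_j,C_j)$.

Let $C$ be a finite-dimensional Cartan factor of rank $d$, and $G$ the identity component of its automorphism group. We use the following facts from \cite{Lo}.
\begin{enumerate}[(C1)]
\item $C$ is the space $\fp$ of a simple Lie algebra of real rank $d$. The maximal abelian subspaces are the real spans of $d$ orthogonal minimal tripotents. Each element is uniquely of the form $\sum t_ie_i$, with $t_1>t_2>\dots>0$ and non-zero orthogonal tripotents $e_i$.
\item $G$ is compact and acts transitively on the tripotents of each rank. Its Lie algebra is spanned by the operators $i\{e,e,\cdot\}$ with $e$ a minimal tripotent.
\end{enumerate}

Given a measure $\mu$ on $M$, we call a weak$^*$-closed subtriple $N$ \emph{regular} if $\mu|_{\U(N)}$ extends to a bounded real-linear functional on $N$. The extension is unique, and its norm is at most $\|\mu\|=\sup|\mu|$. Two such extensions agree on the intersection of their domains, since this is again a JBW$^*$-triple. They therefore define one function $\zeta$ on the union of all regular subtriples. A finite orthogonal sum of regular subtriples is regular. If every pair of elements of $M$ lies in a regular subtriple, then $M$ is regular.

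For an element $x$ of a von Neumann algebra, $l(x)$ and $r(x)$ denote its left and right support projections, and $c(x)$ its central support. We freely use the comparison theory of projections \cite[Chapter~V]{Ta}.

\section{The auxiliary lemma}\label{sec:aux}

\begin{lemma}[the auxiliary lemma]\label{lem:aux}
Let $f\colon S^1\times S^2\to\RR$ be bounded and odd in each variable. Assume that, for every linear isometry $A\colon\RR^2\to\RR^3$, the sum $f(u,Au)+f(u',Au')$ is the same for all orthonormal bases $(u,u')$ of $\RR^2$. Then $f$ is the restriction of a bilinear form.
\end{lemma}

\begin{proof}
Set $u_\phi=(\cos\phi,\sin\phi)$. Let $E$ be the Banach space of bounded functions $h\colon\RR\to\RR$ with $h(\phi+\pi)=-h(\phi)$. Set $(T_ah)(\phi)=h(\phi+a)$ and $J=T_{\pi/2}$. Define $F\colon S^2\to E$ by $F(v)(\phi)=f(u_\phi,v)$.

Let $v,w$ be orthonormal, and set $v_a=(\cos a)v+(\sin a)w$. The assumption gives
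\begin{align*}
T_a\bigl(F(v_a)+JF(v_{a+\pi/2})\bigr)&=F(v)+JF(w),\\
T_{-a}\bigl(F(v_a)-JF(v_{a+\pi/2})\bigr)&=F(v)-JF(w),
\end{align*}
where the second line is the first with $(w,a)$ replaced by $(-w,-a)$. Define operators $c(t)$, for $t\in[-1,1]$, by $c(\cos a)=\frac12(T_a+T_{-a})$. Since $T_\pi=-1$, we have $c(-t)=-c(t)$, and solving for $F(v_a)$ yields
\begin{equation}\label{eq:circle}
F(tv+t'w)=c(t)F(v)+c(t')F(w)\qquad(t^2+t'^2=1).
\end{equation}

Complete $v,w$ to an orthonormal basis $v,w,w'$. Let $s^2+s'^2=t^2+t'^2=1$, and set
\[
x_\pm=s(tv\pm t'w)\pm s'w'=stv\pm(st'w+s'w').
\]
Computing $F(x_+)+F(x_-)$ by \eqref{eq:circle} from each of these two expressions, we obtain
\[
c(s)c(t)F(v)=c(st)F(v).
\]
On the other hand, the definition of $c$ gives
\[
2c(\cos a)c(\cos b)=c(\cos(a+b))+c(\cos(a-b)).
\]
The pair $(x,y)=(\cos(a+b),\cos(a-b))$ is arbitrary in $[-1,1]^2$, and $\cos a\cos b=\frac12(x+y)$. Hence the bounded function $g(t)=c(t)F(v)-tF(v)$ satisfies
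\[
2g\Bigl(\frac{x+y}2\Bigr)=g(x)+g(y),\qquad g(\pm1)=0.
\]
Every point of $[-1,1]$ is of the form $\frac12(x\pm1)$ with $x\in[-1,1]$. Thus $\sup\|g\|\leq\frac12\sup\|g\|$, and $g=0$.

Now \eqref{eq:circle} says that the homogeneous extension of $F$ is linear on every plane, so it is linear. Moreover, $g=0$ says that $h=F(v)$ satisfies $h(\phi+a)+h(\phi-a)=2h(\phi)\cos a$. Substituting $(\phi,a)=(0,b)$ and $(\pi/2,\pi/2-b)$, and adding, gives $h(b)=h(0)\cos b+h(\pi/2)\sin b$. Hence $f$ is also linear in its first variable.
\end{proof}

\begin{corollary}\label{cor:ranktwo}
For $\fg=\mathfrak{sl}_3(\RR)$ and $\fg=\mathfrak{so}(2,3)$, every bounded quasi-linear function $\zeta$ is linear.
\end{corollary}

\begin{proof}
In the first case, apply Theorem~\ref{thm:gleason} to $v\mapsto\zeta(vv^t-\frac13I)$ and diagonalize. In the second case, $\fp$ is the space of real $3\times2$ matrices, and $vu^t$ commutes with $v'u'^t$ when $u\perp u'$ and $v\perp v'$. Apply Lemma~\ref{lem:aux} to $f(u,v)=\zeta(vu^t)$ and use the singular value decomposition.
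\end{proof}

\section{Proof of Theorem~\ref{thm:sym}}\label{sec:sym}

Suppose that $\fg$ has a simple ideal $\fk_1\oplus\fp_1$ of real rank one. Then $\dim\fp_1\geq2$, and the non-zero abelian subspaces of $\fp_1$ are lines. Composing the projection $\fp\to\fp_1$ with any bounded non-linear function that is linear on each line through $0$ gives a counterexample.

For the converse, elements of different ideals commute. We may thus assume that $\fg$ is simple of real rank at least two, so that its restricted root system is irreducible. Let $\zeta$ be a bounded quasi-linear function. For $x\in\fa$, define
\[
\varphi_x\colon K\to\RR,\qquad\varphi_x(k)=\zeta(kx).
\]
This function depends linearly on $x$. We call a root $\alpha$ \emph{good} if every bounded quasi-linear function is linear on the plane spanned by $h_\alpha$ and $X^-$, for every non-zero $X\in\fg_\alpha$. This plane is invariant under $\ad X^+$.

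\begin{lemma}\label{lem:sub}
Let $\alpha,\beta$ be non-proportional roots such that $\beta(h_\alpha)<0$ and $\alpha-\beta$ is not a root. Suppose that Theorem~\ref{thm:sym} holds for the split Lie algebra with simple roots $\alpha,\beta$. Then $\alpha$ is good.
\end{lemma}

\begin{proof}
Take non-zero $X\in\fg_\alpha$ and $Y\in\fg_\beta$, rescaled to belong to $\mathfrak{sl}_2$-triples. We have $[\theta X,Y]=0$. Thus $Y$ is a lowest weight vector for the first triple, and $(\ad X)^{1-\beta(h_\alpha)}Y=0$. The same holds with $X$ and $Y$ exchanged. By Serre's theorem, $X,Y,\theta X,\theta Y$ generate a copy of the split simple algebra in the statement. On this copy, $\theta$ is the Chevalley involution, which is a Cartan involution. Its $(-1)$-eigenspace contains $h_\alpha$ and $X^-$.
\end{proof}

By Corollary~\ref{cor:ranktwo}, all indivisible roots are good unless the root system is $G_2$. In type $G_2$, the long roots are good, because they form a system of type $A_2$. In every case some simple root is good.

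\begin{lemma}[automatic continuity]\label{lem:cont}
The functions $\varphi_x$ are continuous.
\end{lemma}

\begin{proof}
Let $\mathcal{Z}$ be the union of $\fm$ and the spaces $\fg_\gamma^+$ with $\gamma$ simple. We first check that $\mathcal{Z}$ generates $\fk$. If a positive root $\gamma$ is not simple, choose a simple root $\beta$ with $\gamma(h_\beta)>0$. By \eqref{eq:onto}, each element of $\fg_\gamma$ is $[X,Y]$ with $X\in\fg_\beta$ and $Y\in\fg_{\gamma-\beta}$. Since $[X,Y]^+=[X^+,Y^+]-[\theta X,Y]^+$, the claim follows by induction on the height of $\gamma$.

Fix a good simple root $\alpha$. Let $x\in\fa$ satisfy $\alpha(x)=2$ and be annihilated by the other simple roots. The Weyl group orbit of $x$ spans $\fa$ and lies in $Kx$, so it suffices to treat this $x$. Set
\[
\omega(g)=\sup_{k\in K}|\varphi_x(kg)-\varphi_x(k)|\qquad(g\in K).
\]
Then $\omega(gg')\leq\omega(g)+\omega(g')$ and $\omega(g^{-1})=\omega(g)$. We claim that $\omega(\exp tZ)\to0$ as $t\to0$, for each $Z\in\mathcal{Z}$. If $Z\notin\fg_\alpha^+$, then $Z$ commutes with $x$. If $Z=X^+$ with $X\in\fg_\alpha$, then $Z$ commutes with $x-h_\alpha$, and so
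\[
\varphi_x(k\exp tZ)-\varphi_x(k)=\zeta(k\exp(tZ)h_\alpha)-\zeta(kh_\alpha).
\]
Since $\alpha$ is good, $\zeta\circ k$ is linear on the plane containing the vectors $\exp(tZ)h_\alpha$, with norm bounded independently of $k$. This proves the claim.

We finish by the standard argument behind the Chow--Rashevskii theorem. Let $V_\delta$ be the span of the vectors $\Ad(g)Z$ with $Z\in\mathcal{Z}$ and $\omega(g)<\delta$. For small $\delta>0$, this space is independent of $\delta$. It is therefore invariant under $\Ad(\exp tZ)$ for $Z\in\mathcal{Z}$ and small $t$. As it contains $\mathcal{Z}$, it equals $\fk$. Choose a basis $\Ad(g_i)Z_i$ of $\fk$ with $Z_i\in\mathcal{Z}$ and $\omega(g_i)<\delta$. The products $\prod_ig_i\exp(t_iZ_i)g_i^{-1}$ with small $t_i$ fill a neighborhood of $1$ on which $\omega<3\delta\dim K$. Since $\delta$ is arbitrary, $\varphi_x$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
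For a smooth function $\rho$ on $K$, the function $y\mapsto\int_K\rho(g)\zeta(gy)\,dg$ is bounded and quasi-linear. By Lemma~\ref{lem:cont}, $\zeta$ is a pointwise limit of such functions. Hence we may assume that every $\varphi_x$ is smooth. Let $\fk$ act on functions on $K$ by left-invariant vector fields.

For $X\in\fg_\alpha$, the derivative $X^+\varphi_x$ vanishes when $\alpha(x)=0$, and $Z\varphi_x=0$ for $Z\in\fm$. By \eqref{eq:bracket}, there is a unique smooth map $\ell\colon K\to\fp^*$ such that
\[
\ell(x)=\varphi_x,\qquad\ell([Z,x])=Z\varphi_x\qquad(x\in\fa,\ Z\in\fk).
\]
For $Z\in\fk$ and $y\in\fp$, define a function on $K$ by
\[
D(Z,y)=Z(\ell(y))-\ell([Z,y]).
\]
It suffices to prove $D=0$. Indeed, $\lambda=\ell_k\circ k^{-1}\in\fp^*$ is then independent of $k$, and $\zeta(kx)=\lambda(kx)$ for all $k\in K$ and $x\in\fa$.

By construction $D(\fk,\fa)=0$. The Jacobi identity gives
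\begin{equation}\label{eq:flat}
D([Z,W],y)=ZD(W,y)-D(W,[Z,y])-WD(Z,y)+D(Z,[W,y]).
\end{equation}
For $y=x\in\fa$, this reads $D(W,[Z,x])=D(Z,[W,x])$. It follows that $D(\fm,\fp)=0$ and
\begin{equation}\label{eq:symm}
\beta(x)D(X^+,Y^-)=\alpha(x)D(Y^+,X^-)\qquad(X\in\fg_\alpha,\ Y\in\fg_\beta,\ x\in\fa).
\end{equation}
Thus $D(\fg_\alpha^+,\fg_\beta^-)=0$ when $\alpha$ and $\beta$ are not proportional.

Let $\alpha$ be good, $X\in\fg_\alpha$, and $Z=X^+$. Since $\zeta\circ k$ is linear on the span of $h_\alpha$ and $X^-$, we have $Z^2\varphi_{h_\alpha}=\varphi_{(\ad Z)^2h_\alpha}$. This says that $D(X^+,X^-)=0$. The form $D(X^+,Y^-)$ on $\fg_\alpha$ is symmetric by \eqref{eq:symm}, so $D(\fg_\alpha^+,\fg_\alpha^-)=0$. In particular,
\begin{equation}\label{eq:good}
D(\fg_\alpha^+,\fp)=D(\fk,\fg_\alpha^-)=0
\end{equation}
if $\alpha$ is good and neither $2\alpha$ nor $\alpha/2$ is a root. This completes the proof except in types $BC_n$ and $G_2$.

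\emph{Type $BC_n$.} Let $\alpha$ and $2\alpha$ be roots. In standard coordinates $\alpha=e_i$, and $2\alpha=\gamma+\delta$ with $\gamma=e_i-e_j$ and $\delta=e_i+e_j$. Both $\gamma$ and $\delta$ satisfy \eqref{eq:good}. For $X\in\fg_\gamma$ and $Y\in\fg_\delta$, equation \eqref{eq:flat} shows that $D(\fk,[X^+,Y^-])=D(\fk,[Y^+,X^-])=0$. Now
\[
[X^+,Y^-]-[Y^+,X^-]=2[X,Y]^-,
\]
so $D(\fk,\fg_{2\alpha}^-)=0$ by \eqref{eq:onto}. Then $D(\fg_{2\alpha}^+,\fg_\alpha^-)=0$ by \eqref{eq:symm}. Since $\alpha$ is good, no component of $D$ remains.

\emph{Type $G_2$.} First let $\fg$ be split. Take short roots with $\beta_1+\beta_2+\beta_3=0$, and unit vectors $X_i\in\fg_{\beta_i}$ for the inner product $-B(\cdot,\theta\cdot)$, where $B$ is the Killing form. Long roots satisfy \eqref{eq:good}, so only the functions $d_i=D(X_i^+,X_i^-)$ remain. By invariance of $B$, there is $b\neq0$ with $[X_i,X_{i+1}]=b\,\theta X_{i+2}$ for all $i$ modulo $3$. Modulo long root spaces,
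\[
[X_1^+,X_2^+]\equiv bX_3^+,\qquad[X_1^+,X_3^-]\equiv bX_2^-,\qquad[X_2^+,X_3^-]\equiv-bX_1^-.
\]
Hence \eqref{eq:flat} for $(Z,W,y)=(X_1^+,X_2^+,X_3^-)$ gives $d_1+d_2+d_3=0$. Next take $U\in\fg_{\beta_1-\beta_2}$ with $[U,X_2]=X_1$. The operator $\ad U^+$ is skew-symmetric and commutes with $\theta$, and we have $[U^+,X_2^\pm]=X_1^\pm$ and $[U^+,X_1^\pm]=-X_2^\pm$. Hence \eqref{eq:flat} for $(U^+,X_2^+,X_1^-)$ gives $d_1=d_2$. Likewise $d_2=d_3$, and so $D=0$.

Finally, let $\fg$ be any simple algebra with restricted root system $G_2$. By the split case and Lemma~\ref{lem:sub}, all its roots are good, and \eqref{eq:good} gives $D=0$.
\end{proof}

\section{Triples of bounded rank}\label{sec:finite}

The next proof joins nearby tripotents by a few small steps of fixed shape. Isoclinic projections are used in a similar way in the proof of the Mackey--Gleason theorem (see \cite{Ham}).

\begin{proposition}\label{prop:center}
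Let $C$ be a finite-dimensional Cartan factor of rank at least two, and $A$ an abelian von Neumann algebra. Then $M=A\otimes C$ is regular for every measure $\mu$.
\end{proposition}

\begin{proof}
First let $A=\CC$. Using the unique decomposition in (C1), set $\zeta(\sum t_ie_i)=\sum t_i\mu(e_i)$. Since $\mu$ is odd and additive, this formula holds for all orthogonal tripotents $e_i$ and all real $t_i$. Thus $\zeta$ is bounded and quasi-linear, and Theorem~\ref{thm:sym} applies.

In general write $M=L^\infty(\Omega,C)$. Each measurable map $k\colon\Omega\to G$ acts as an automorphism of $M$. The step functions for a fixed finite partition form a finite sum of copies of $C$, and step functions are dense. By the first case, there is a real-linear functional $L_k$ on $M$, of norm at most $\|\mu\|$, with $L_k(e)=\mu(ke)$ for every step tripotent $e$. We show that $\mu=L_1$ on $\U(M)$.

Recall that a continuous surjection of compact metric spaces has a Borel section. By (C2), every tripotent of $M$ is therefore a finite orthogonal sum of tripotents $ke$, where $k$ is measurable and $e=1_Sa$ for a measurable set $S$ and a minimal tripotent $a\in C$. Fix such an $e$. For every measurable $k$ and every constant $\gamma\in G$,
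\begin{equation}\label{eq:step}
|\mu(k\gamma e)-\mu(ke)|=|L_k(\gamma e-e)|\leq\|\mu\|\,\|\gamma-1\|.
\end{equation}

Let $H\subset G$ be the stabilizer of $a$. Since the rank is at least two, the Lie algebra of $H$ contains $i\{b,b,\cdot\}$ for a minimal tripotent $b\perp a$. By (C2), its conjugates span the Lie algebra of $G$. By analyticity, conjugates by elements arbitrarily near $1$ suffice. Let $n=\dim G$ and $\delta>0$. We can then choose $\gamma_1,\dots,\gamma_n\in G$ with $\|\gamma_j-1\|<\delta$ such that
\[
(\gamma_1H\gamma_1^{-1})\cdots(\gamma_nH\gamma_n^{-1})
\]
contains a neighborhood $O$ of $1$. Shrink $O$ so that it lies within distance $\delta$ of $1$.

Given a measurable $k$, write $k=k_0k_1$, where $k_0$ is a step function and $k_1$ has values in $O$. Then $k_1=\prod_j\gamma_jh_j\gamma_j^{-1}$ with measurable $h_j\colon\Omega\to H$. Multiply $k_0$ on the right by these $3n$ factors one at a time. Since $h_je=e$, inequality \eqref{eq:step} gives $|\mu(ke)-\mu(k_0e)|\leq2n\delta\|\mu\|$. Also $\mu(k_0e)=L_1(k_0e)$ and $\|ke-k_0e\|\leq\delta$. Hence $|\mu(ke)-L_1(ke)|\leq(2n+1)\delta\|\mu\|$, and $\delta$ is arbitrary.
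\end{proof}

\begin{corollary}\label{cor:spin}
If all the $C_j$ are spin factors, then $\bigoplus_jL^\infty(\Omega_j,C_j)$ is regular for every measure.
\end{corollary}

\begin{proof}
Take two elements $x,y$. On $\Omega_j$, their real and imaginary parts are four measurable functions with values in a separable real Hilbert space. The Gram--Schmidt process gives a measurable field of orthonormal systems, of size $\min(4,\dim C_j)$, whose span contains them. Hence $x$ and $y$ lie in a weak$^*$-closed subtriple isomorphic to $(A\otimes C)\oplus(A'\otimes C')$, where $A,A'$ are abelian and $C,C'$ are the spin factors of dimension three and four. This subtriple is regular by Proposition~\ref{prop:center}.
\end{proof}

\section{Proof of Theorem~\ref{thm:triple}}\label{sec:triple}

\begin{lemma}\label{lem:corner}
Let $B$ be a von Neumann algebra with no summand of type $\mathrm{I}_2$. For every measure $\mu$ on $M_2(B)$, the upper left corner $B$ is regular.
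\end{lemma}

\begin{proof}
Let $u\in B$ be unitary. Apply Theorem~\ref{thm:bw} to $q\mapsto\mu(uq)$ and $q\mapsto\mu(iuq)$. We obtain a bounded real-linear functional $L_u$ on $B=uB_{\mathrm{sa}}\oplus iuB_{\mathrm{sa}}$ which agrees with $\mu$ on $uq$ and $iuq$ for every projection $q$.

Let $v\in B$ be another unitary, and $A$ the von Neumann algebra generated by $u^*v$. The subtriple $M_2(uA)\cong A\otimes M_2(\CC)$ is regular by Proposition~\ref{prop:center}. Its functional agrees with $L_u$ on the corner $uA$, so $L_u(v)=\mu(v)$. Since unitaries span $B$ over $\RR$, the functional $L=L_u$ is independent of $u$. Thus $L(e)=\mu(e)$ whenever $e$ extends to a unitary of $B$.

Every partial isometry $e$ is a finite orthogonal sum of such elements. Indeed, after cutting by a central projection, $r(e)$ is finite or properly infinite. In the first case $e$ extends to a unitary. In the second, write $r(e)=r_1+r_2$ with $r_1\sim r_2\sim r(e)$. Then $1-r_j\sim1\sim1-er_je^*$, so $er_j$ extends to a unitary.
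\end{proof}

Until the end of Proposition~\ref{prop:large}, let $W$ be a von Neumann algebra with a complex-linear involutive $*$-antiautomorphism $\alpha$. Fix $\ep\in\{1,-1\}$, and set
\[
N=\{x\in W:\alpha(x)=\ep x\},\qquad N_q=N\cap qW\alpha(q)
\]
for a projection $q$. For $x\in N$ we have $r(x)=\alpha(l(x))$, so $x\in N_q$ if and only if $l(x)\leq q$.

\begin{lemma}[linearity on small corners]\label{lem:small}
Let $P\in W$ be a projection with $P\sim\alpha(P)$. Assume that $P$ is one of four orthogonal equivalent projections, and that $PWP$ has no summand of type $\mathrm{I}_2$. If $q\leq gPg^*$ for a unitary $g$, then $N_q$ is regular for every measure on $N$.
\end{lemma}

\begin{proof}
The map $x\mapsto gx\alpha(g)$ is an automorphism of $N$, so it suffices to treat $q=P$. Take partial isometries $v_1=P,v_2,v_3,v_4$ with initial projection $P$ and orthogonal ranges. For $T\in M_4(\CC)$ and $x\in N_P$, set
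\[
\widehat T=\sum_{i,j}T_{ij}v_iv_j^*,\qquad x\otimes T=\sum_{i,j}T_{ij}v_ix\alpha(v_j).
\]
Then $\alpha(x\otimes T)=\ep\,x\otimes T^t$ and $\widehat S(x\otimes T)\alpha(\widehat{S'})=x\otimes STS'^t$.

Let $\xi,\eta\in\CC^4$ be orthonormal, with rank one projections $\pi,\pi'$. Choose orthogonal rank two projections $E\geq\pi$ and $E'\geq\pi'$. The space $\widehat EW\alpha(\widehat{E'})$ is orthogonal to its image under $\alpha$, so $z\mapsto z+\ep\alpha(z)$ embeds it as a weak$^*$-closed subtriple of $N$. Since $P\sim\alpha(P)$, this space is isomorphic to $M_2(PWP)$, with $\widehat\pi W\alpha(\widehat{\pi'})$ as upper left corner. By Lemma~\ref{lem:corner}, the image of this corner is regular. It contains $x\otimes(\xi\eta^t+\eta\xi^t)$ for every $x\in N_P$.

Take $\xi=(1,\lambda,0,0)^t/\sqrt2$ and $\eta=(1,-\lambda,0,0)^t/\sqrt2$, with $\lambda=i$ or $1$. Then $\xi\eta^t+\eta\xi^t$ is $T_\pm=\mathrm{diag}(1,\pm1,0,0)$. Hence both functions $x\mapsto\zeta(x\otimes T_\pm)$ are bounded and linear on $N_P$. For a tripotent $x$, we have $x\otimes T_\pm=x\pm x'$, where $x'=v_2x\alpha(v_2)$ is a tripotent of $N$ orthogonal to $x$. So the average of the two functions extends $\mu$.
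\end{proof}

The last step of the following proof is the classical argument for rings with involution whose symmetric elements are central.

\begin{lemma}[halving]\label{lem:half}
Every tripotent $e\in N$ is an orthogonal sum $e_0+e_1+e_2$ of tripotents of $N$, where $l(e_1)\sim l(e_2)$ and $l(e_0)$ is a sum of two abelian projections of $W$.
\end{lemma}

\begin{proof}
Set $l=l(e)$. The map $\beta(a)=e\alpha(a)e^*$ is an involutive $*$-antiautomorphism of $lWl$, and $qe\in N$ for every $\beta$-fixed projection $q\leq l$. By Zorn's lemma, write $l=l_0+l_1+l_2$ with $\beta$-fixed projections, where $l_1\sim l_2$ and $l_0$ contains no two non-zero orthogonal equivalent $\beta$-fixed projections. Set $e_j=l_je$ and $B=l_0Wl_0$.

Every $\beta$-fixed projection $p\in B$ is central in $B$. Otherwise, take $0\neq y\in pB(l_0-p)$, and let $h\neq0$ be the real or imaginary part of $y+\beta(y)$. Then $h$ is self-adjoint, $\beta$-fixed and off-diagonal with respect to $p$. The supports of $ph^2$ and $(l_0-p)h^2$ contradict the choice of $l_0$.

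It follows that all $\beta$-fixed elements of $B$ are central. Thus each $b\in B$ satisfies the equation $b^2-(b+\beta(b))b+\beta(b)b=0$, whose coefficients are central. If $p_0,p_1,p_2\in B$ were non-zero orthogonal equivalent projections, then $b=p_1+2p_2$ would satisfy no such equation. So $B$ is a sum of algebras of types $\mathrm{I}_1$ and $\mathrm{I}_2$.
\end{proof}

When $W$ is properly infinite, we call a projection \emph{large} if it is equivalent to $1$. We use the standard fact that
\begin{equation}\label{eq:large}
\text{if $a\perp b$, $a+b$ is large, and $a$ is finite or $a\precsim b$, then $b$ is large.}
\end{equation}

\begin{lemma}\label{lem:shrink}
Let $W$ be properly infinite, and let $p,p'$ be large projections. Then there are orthogonal large projections $s\leq p$ and $s'\leq p'$.
\end{lemma}

\begin{proof}
For $n\geq1$, let $p_n$ be the spectral projection of $pp'p$ for $(2^{-n},2^{1-n}]$, and set $p_0=p-\sum_{n\geq1}p_n$. Choose a maximal orthogonal family of pairs of non-zero equivalent projections, each projection lying under some $p_n$ with $n\geq1$. Summing the first and the second members separately, we obtain $p_n=s_n+s_n'+t_n$ with $\sum s_n\sim\sum s_n'$. By maximality, the $t_n$ are abelian and have orthogonal central supports. So $\sum t_n$ is abelian, and two applications of \eqref{eq:large} show that $s=p_0+\sum s_n$ is large.

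We have $p'p_0=0$. For $n\geq1$, the projections $l(p'p_n)$ are mutually orthogonal, and $p'$ is bounded below on the range of $p_n$. Hence $l(p'p_n)-l(p's_n)\sim p_n-s_n$. Set $s'=p'-l(p's)$. Then $s's=0$, and
\[
l(p's)=\sum l(p's_n)\sim\sum s_n\sim\sum s_n'\precsim s'.
\]
By \eqref{eq:large}, $s'$ is large.
\end{proof}

\begin{proposition}\label{prop:large}
If $W$ has no summand of type $\mathrm{I}_n$ with $n<200$, then $N$ is regular for every measure $\mu$.
\end{proposition}

\begin{proof}
The finite and the properly infinite parts of $W$ are $\alpha$-invariant, so we treat them separately. For a finite partition $1=\sum q_i$ into projections, each $x\in N$ is the sum of its \emph{blocks}
\[
x_{ii}=q_ix\alpha(q_i)\in N_{q_i},\qquad x_{ij}=q_ix\alpha(q_j)+q_jx\alpha(q_i)\in N_{q_i+q_j}\quad(i<j).
\]
If these corners are regular, then
\begin{equation}\label{eq:L}
L(x)=\sum_{i\leq j}\zeta(x_{ij})
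\end{equation}
is a bounded real-linear functional on $N$. Moreover, $L(x)=\zeta(x)$ whenever one regular subtriple contains all the blocks of $x$.

\emph{The finite case.} Let $\tau$ be the center-valued trace. Choose $P$ with $\tau(P)=1/4$ on the type $\mathrm{II}_1$ part and $\tau(P)=\lfloor n/4\rfloor/n$ on the type $\mathrm{I}_n$ part. Then $\tau(\alpha(P))=\tau(P)$, and Lemma~\ref{lem:small} applies. Hence $N_q$ is regular whenever $\tau(q)\leq1/5$. Choose a partition $q_1,\dots,q_{20}$ with $\tau(q_i)\leq1/10$, and define $L$ by \eqref{eq:L}.

Let $e\in N$ be a tripotent with $\tau(l(e))\leq1/100$. Its blocks lie in $N_Q$, where $Q=\sum_il(q_ie)$ satisfies $\tau(Q)\leq20\tau(l(e))\leq1/5$. So $L(e)=\mu(e)$. An abelian projection has trace at most $1/200$. Thus seven rounds of Lemma~\ref{lem:half} write any tripotent of $N$ as a finite orthogonal sum of such $e$.

\emph{The properly infinite case.} Take $P$ to be one of four large projections with sum $1$. If $p$ is large, then $p=p_1+p_2$ with $p_1,p_2$ large, and $1-p_1$ is unitarily equivalent to $P$. By Lemma~\ref{lem:small}, $N_{1-p}$ is regular.

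Fix orthogonal large projections $q_1,q_2,q_3$, and set $q_0=1-q_1-q_2-q_3$. Each block lies in $N_{1-q_k}$ for some $k\in\{1,2,3\}$, so \eqref{eq:L} defines a functional $L$. If a large projection $p$ commutes with the $q_i$, then $N_{1-p}$ contains the blocks of its elements, so $L=\zeta$ on $N_{1-p}$. In particular, $L$ is the unique real-linear functional which agrees with $\zeta$ on $N_{1-q_k}$ for $k=1,2,3$. This shows that $L$ is unchanged when $q_1,q_2,q_3$ are replaced by large subprojections.

Let $p$ be any large projection. Applying Lemma~\ref{lem:shrink} three times, we shrink $p,q_1,q_2,q_3$ to mutually orthogonal large projections. This does not change $L$ and enlarges $N_{1-p}$. Hence $L=\zeta$ on $N_{1-p}$. Finally, for the decomposition of any tripotent given by Lemma~\ref{lem:half}, each $1-l(e_j)$ is large by \eqref{eq:large}. So $L$ extends $\mu$.
\end{proof}

\begin{corollary}\label{cor:rect}
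Let $V$ be a von Neumann algebra and $p\in V$ a projection such that $pVp$ has no abelian summand. Then $pV$ is regular for every measure.
\end{corollary}

\begin{proof}
First let $p=1$. The summands of type $\mathrm{I}_n$ with $2\leq n<200$ are covered by Proposition~\ref{prop:center}. The remaining summand $V_0$ is isomorphic to the triple $N$ given by $W=V_0\oplus V_0^{\mathrm{op}}$, $\alpha(x,y)=(y,x)$ and $\ep=1$. It is covered by Proposition~\ref{prop:large}.

In general, we may assume that $p$ is finite or properly infinite. Every projection $q\precsim p$ lies under a projection $q'\sim p$. In the finite case this holds because equivalent finite projections are unitarily equivalent, and in the other case we take $q'=p\vee q$. Since $pVq'$ is isomorphic to $pVp$ as a triple, $pVq$ is regular.

Write $p=p_1+p_2+p_3$ with $p_i\precsim p-p_i$. For $x\in pV$, the elements $p_ix$ lie in $pVr(x)$, and $r(x)\precsim p$. So $\zeta(x)$ is defined and equals $\sum_i\zeta(p_ix)$. For $x,y\in pV$, we have $r(p_ix)\vee r(p_iy)\precsim p$, so $\zeta(p_ix+p_iy)=\zeta(p_ix)+\zeta(p_iy)$. Hence $\zeta$ is linear on $pV$.
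\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
Suppose that $M$ has no rank one summand. We sort the summands of Theorem~\ref{thm:structure} into finitely many groups, each with regular sum.
\begin{enumerate}[(1)]
\item The summand $pV$ and the summands $A_j\wt B(H,H')$, where we may assume $2\leq\dim H'\leq\dim H$, form a triple as in Corollary~\ref{cor:rect}.
\item The last summand and the summands of symmetric matrices with $\dim H\geq200$ form a triple as in Proposition~\ref{prop:large}, with $\ep=1$.
\item The summands of antisymmetric matrices with $\dim H\geq200$ form such a triple with $\ep=-1$.
\item The summands given by spin factors are covered by Corollary~\ref{cor:spin}.
\item The other summands involve finitely many Cartan factors, all of finite dimension. They are covered by Proposition~\ref{prop:center}.
\end{enumerate}
Hence $M$ is regular.

Conversely, let $A\wt H$ be a rank one summand. Fix a character $\chi$ of $A$ and a unit vector $\xi\in H$. For $x\in M$, let $x_\xi\in A$ be the $\xi$-coordinate of its component in $A\wt H$. Orthogonal tripotents of $A\wt H$ are supported on orthogonal projections of $A$. So for $e\perp f$, at least one of $\chi(e_\xi)$ and $\chi(f_\xi)$ is zero. Therefore $\mu(e)=(\operatorname{Re}\chi(e_\xi))^3$ is a measure. It has no linear extension, since $\mu(e^{it}1\otimes\xi)=\cos^3t$.
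\end{proof}

\section{Proof of Theorem~\ref{thm:wigner}}\label{sec:wigner}

The map $\Phi$ preserves least upper bounds and orthogonality, so it is additive on orthogonal pairs.

\begin{lemma}\label{lem:odd}
In Theorem~\ref{thm:wigner}, condition \textup{(b)} implies condition \textup{(a)}.
\end{lemma}

\begin{proof}
The algebra $M$ has no abelian summand. Set $\sigma(e)=\Phi^{-1}(-\Phi(e))$. This is an involution of $\U(M)$ which is additive on orthogonal pairs and fixes only $0$. Moreover, $\sigma(e)\perp f$ if and only if $e\perp f$. We must show that $\sigma(e)=-e$.

Call $e$ \emph{paired} if some tripotent $f\perp e$ satisfies $c(f)\geq c(e)$. Every tripotent is an orthogonal sum $e_0+e_1+e_2$ with $l(e_1)\sim l(e_2)$ and $l(e_0)$ abelian. Clearly $e_1$ and $e_2$ are paired. So is $e_0$, because $1-l(e_0)$ and $1-r(e_0)$ have central support $1$.

Let $e$ be paired. Then $1-l(e)$ and $1-r(e)$ have central support $1$, and $\sigma(e)$ is orthogonal to $(1-l(e))M(1-r(e))$. Hence $l(\sigma(e))\leq l(e)$ and $r(\sigma(e))\leq r(e)$. In particular $\sigma(e)$ is paired, and the reverse inequalities follow. By additivity, $\sigma$ preserves the left and right supports of every tripotent.

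For any tripotent $e$ and projection $q\leq l(e)$, we get $q\sigma(e)=\sigma(qe)$. Comparing right supports gives $\sigma(e)^*q\sigma(e)=e^*qe$. Thus the unitary $\sigma(e)e^*$ of $l(e)Ml(e)$ commutes with all projections of that algebra. So $\sigma(e)=z(e)e$ for a unique central unitary $z(e)$ of $c(e)M$. For orthogonal $e$ and $f$, additivity gives $z(e)=z(e+f)c(e)$.

Now let $e$ be paired with $f$. Then so is $\sigma(e)$, and $z(e)=z(f)c(e)=z(\sigma(e))$. Since $\sigma$ is an involution, $z(e)^2=c(e)$. The tripotent $\frac12(c(e)+z(e))e$ is fixed by $\sigma$, so it is zero. Thus $\sigma(e)=-e$ for paired $e$, and hence for all $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wigner}]
By Lemma~\ref{lem:odd}, $\Phi$ is odd. For a real-linear functional $\psi$ on $M'$ of norm one, $\psi\circ\Phi$ is a measure. By Theorem~\ref{thm:triple}, it extends to a functional of norm at most one. Taking the supremum over $\psi$ gives
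\[
\Bigl\|\sum t_i\Phi(e_i)\Bigr\|\leq\Bigl\|\sum t_ie_i\Bigr\|
\]
for all tripotents $e_i$ and real $t_i$. So $\Phi$ extends to a real-linear contraction $M\to M'$. It preserves the norms of algebraic elements, so it is an isometry. Its range is closed and contains $\U(M')$, so it is onto.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Boundedness}
Boundedness cannot be omitted, by the usual Hamel basis example. Let $\chi\colon\RR\to\RR$ be additive and discontinuous. Then $e\mapsto\chi(\operatorname{Re}e_{11})$ is odd and additive on the tripotents of $M_n(\CC)$, but it is unbounded and has no real-linear extension. We do not classify the unbounded solutions.

\subsection{Oddness}
Oddness cannot be omitted from Theorem~\ref{thm:triple}. For a state $\psi$ of a von Neumann algebra, the function $e\mapsto\psi(ee^*)$ is bounded and additive on orthogonal tripotents, and it is even. In Theorem~\ref{thm:wigner}, we have shown that oddness is automatic for von Neumann algebras. We do not prove this for general triples.

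\end{document}
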